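\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Efron's identity in distribution\\ for monotone stopping sets and Poisson hulls}
\author{Claude}
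\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $Z$ be a stopping set of a Poisson process which can only shrink when
points are added, for instance the complement of a Poisson hull. By Efron's
identity, the number $N$ of points in $Z$ and the intensity measure
$\Lambda$ of $Z$ have the same mean. We prove a counterpart in distribution:
the Poisson distribution function with the random mean $\Lambda$, evaluated
at $N$, is stochastically larger than a uniform variable. Hence $\Lambda$
exceeds the $(1-\delta)$-quantile of the Gamma distribution with shape $N+1$
with probability at most $\delta$, and this is optimal. The binomial version
gives a tolerance bound of Wilks type for the convex hull of a sample from
any distribution in any dimension. We deduce that $N-\Lambda$ is
asymptotically normal for every Poisson hull satisfying a weak law of large
numbers, with the optimal rate if $\Var\Lambda=O(\BE\Lambda)$. A scaling
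condition yields the matching lower bound for $\Lambda$. As an application
we obtain nonasymptotic confidence intervals for the volume of a convex body.
\end{abstract}

\section{Introduction}

Let $P$ be the convex hull of a Poisson process on $\R^d$ with a finite
diffuse intensity measure $\lambda$. Write $N$ for the number of its
vertices and $\Lambda:=\lambda(\R^d\setminus P)$ for the mass it misses. The
Poisson form of Efron's identity \cite{Efron65} is
\begin{equation}\label{e:Efron}
  \BE N=\BE\Lambda .
\end{equation}
Identities for higher moments and for generating functions are due to Buchta
\cite{Buchta05} and to Beermann and Reitzner \cite{BeRe15}. Last and
Molchanov \cite{LM26} showed that such identities hold for every stopping
set $Z$, with $N$ the number of Poisson points in $Z$ and
$\Lambda=\lambda(Z)$. They also remarked that explicit information on the
joint law is hard to read off from their formulas.

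This law is what matters in applications, where $N$ is observed and
$\Lambda$ is not. By \eqref{e:Efron}, $\lambda(P)+N$ is an unbiased
estimator of the total mass \cite{BaRe16,LM25}, and one would like to know
how far off it can be. For the volume of a convex set this estimation
problem goes back to \cite{RR77}. In the binomial case the question is how
much probability lies outside the convex hull of a sample. For $d=1$ the
distribution-free answer is due to Wilks \cite{Wilks41}. Its classical
multivariate extensions \cite{Tukey47} remove a prescribed number of blocks
and do not apply to convex hulls. Exact Gamma laws for $\Lambda$ are known
under scale invariance \cite{MZ96,Zuyev99}. The closest general results
that we know are the bounds of Campi and Garatti \cite{CG18,CG23} for
scenario optimization and compression schemes, and Hanneke's bounds for
monotone learning rules \cite{Hanneke16}. The former are designed to hold
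without monotonicity, which forces them to be larger than the bound below
(see Example~\ref{ex:counter}). The latter have unsharp multiplicative
constants.

In this paper we show that, for every \emph{monotone} stopping set, $N$ can
be treated on one side exactly as if it were a Poisson variable with a fixed
mean $\Lambda$. If $q_\alpha(k)$ is the $\alpha$-quantile of the Gamma
distribution with shape $k$ and rate one, then
\begin{equation}\label{e:main}
  \BP\big(\Lambda>q_{1-\delta}(N+1)\big)\le\delta,\qquad \delta\in(0,1).
\end{equation}
This is Garwood's confidence bound \cite{Garwood36} for a Poisson mean. It
holds here although $\Lambda$ is random and is computed from the same points
as $N$. It covers all hulls in the sense of \cite{LM25}, in particular
convex hulls for all intensity measures in all dimensions, and it cannot be
improved even for convex hulls in the plane.

Section~\ref{s:prelim} collects facts on stopping sets, and
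Section~\ref{s:main} proves a sharper form of \eqref{e:main}. In
Section~\ref{s:normal} we combine this one-sided bound with \eqref{e:Efron}
to obtain a normal approximation of $N-\Lambda$. It involves only the first
two moments of $\Lambda$, whereas the Malliavin--Stein bounds of
\cite{LM25,LMS24} require estimates for iterated difference operators.
Section~\ref{s:binomial} treats the binomial case by a different,
combinatorial argument. Section~\ref{s:scaling} gives the lower bound
$q_\alpha(N)$ for $\Lambda$ under a scaling condition. The results are
applied to convex hulls in Section~\ref{s:convex} and to further models in
Section~\ref{s:examples}.

\section{Stopping sets and likelihood ratios}\label{s:prelim}

We use the framework of \cite[Section~2]{LM26}. Thus $\BX$ is a Borel space
with a localising ring, $\bN$ is the space of locally finite counting
measures, $\lambda$ is a locally finite measure, and $\mu_B$ is the
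restriction of $\mu$ to $B$. We let $\eta$ be the identity on $\bN$. For
$a>0$ it is a Poisson process with intensity measure $a\lambda$ under
$\BP_a$, and $\BP:=\BP_1$.

A map $Z$ from $\bN$ to the subsets of $\BX$, with
$(x,\mu)\mapsto\I\{x\in Z(\mu)\}$ measurable, is a \emph{stopping set} if
\begin{equation}\label{e:stop}
  Z(\nu)=Z(\mu)\quad\text{whenever $\nu$ and $\mu$ agree on $Z(\mu)$}.
\end{equation}
It is \emph{monotone} if $Z(\mu+\psi)\subset Z(\mu)$ for all
$\mu,\psi\in\bN$. The complement of the hull of any generator is a monotone
stopping set \cite[Lemma~A.1]{LM26}. We write $Z$ also for $Z(\eta)$ and put
\[
  N:=\eta(Z),\qquad \Lambda:=\lambda(Z).
\]
By \eqref{e:stop}, $Z$ is determined by $\eta_Z$. Given $\eta_Z$, the
restriction of $\eta$ to $Z^c$ is a Poisson process with intensity measure
$\lambda_{Z^c}$, and \eqref{e:Efron} holds; see
\cite[Corollaries~2.3 and~5.3]{LM26}.

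On $\{N=k\}$ the law of $\eta_Z$ is the image of the measure
\[
  \frac1{k!}\,\I\{x_1,\dots,x_k\in Z(\mu)\}\,e^{-\lambda(Z(\mu))}\,
  \lambda^k(d(x_1,\dots,x_k))
\]
under $\mu=\delta_{x_1}+\dots+\delta_{x_k}$; see
\cite[Proposition~A.5]{LPY23} and \cite[Corollary~4.5]{LM26}. In particular,
$\Lambda<\infty$ almost surely on $\{N<\infty\}$. Define
\[
  L_a(k,s):=a^ke^{(1-a)s}.
\]
Comparing the formulas for $a\lambda$ and $\lambda$ gives the likelihood
ratio identity (cf.\ \cite{Zuyev99})
\begin{equation}\label{e:LR}
  \BP_a(A,\,N<\infty)=\BE\big[\I_A\I\{N<\infty\}L_a(N,\Lambda)\big],
  \qquad A\in\sigma(\eta_Z).
\end{equation}
Letting $a\to\infty$ shows that $\BP(\Lambda=0,N=k)=0$ for $k\in\N$. On
$\{N=0\}$ we have $Z=Z(0)$. So, if $N$ is almost surely finite, either
$\Lambda>0$ almost surely, or $\lambda(Z(0))=0$ and $N=\Lambda=0$ almost
surely.

\begin{lemma}\label{l:nested}
Let $\gamma_1,\gamma_2$ be $\sigma$-finite measures on $(0,\infty)$ and
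\begin{equation}\label{e:h}
  h(k,s):=\min_{i=1,2}\int L_a(k,s)\,\gamma_i(da).
\end{equation}
Let $Z,Z'$ be stopping sets with $Z(\mu)\subset Z'(\mu)$ for all $\mu$, and
put $N':=\eta(Z')$, $\Lambda':=\lambda(Z')$. Then, for $A\in\sigma(\eta_Z)$,
\[
  \BE\big[\I_A\I\{N'<\infty\}h(N',\Lambda')\big]
  \le\BE\big[\I_A\I\{N<\infty\}h(N,\Lambda)\big].
\]
\end{lemma}
\begin{proof}
By \eqref{e:stop} we have $Z(\eta)=Z(\eta_{Z'})$, so that
$\sigma(\eta_Z)\subset\sigma(\eta_{Z'})$. Since $N\le N'$, two applications
of \eqref{e:LR} give the assertion with $L_a$ in place of $h$. It then holds
for each of the two integrals in \eqref{e:h}. Split $A$ according to which
integral attains the minimum at $(N,\Lambda)$, and on each part bound
$h(N',\Lambda')$ by that integral.
\end{proof}

\section{The distributional inequality}\label{s:main}

For $k\in\N_0$ and $s\ge0$ put
\[
  \pi_k(s):=e^{-s}\frac{s^k}{k!},\qquad F_k(s):=\sum_{j=0}^k\pi_j(s),\qquad
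  G_k(s):=1-F_{k-1}(s),
\]
where $F_{-1}:=0$. For $k\ge1$, $G_k$ is the Gamma distribution function
with shape $k$, so $G_k(q_\alpha(k))=\alpha$. We set $q_\alpha(0):=0$.
Throughout, $\vartheta$ is uniform on $(0,1)$ and independent of everything
else. Define
\begin{equation}\label{e:U}
  U:=F_{N-1}(\Lambda)+\vartheta\,\pi_N(\Lambda).
\end{equation}
If $Z$ is deterministic, then $U$ is uniformly distributed. The following is
our main result.

\begin{theorem}\label{t:main}
Let $Z$ be a monotone stopping set with $\BE\Lambda<\infty$. Then
\[
  \BP(U\le\delta)\le\delta,\qquad\delta\in(0,1).
\]
In particular, \eqref{e:main} holds.
\end{theorem}

The proof uses an inequality which extends \eqref{e:Efron}.

\begin{proposition}\label{p:Efron}
Let $Z$ be as in Theorem~\ref{t:main} and let $h$ be of the form
\eqref{e:h}. Then
\[
  \BE\big[Nh(N-1,\Lambda)\big]\ge\BE\big[\Lambda h(N,\Lambda)\big],
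\]
where the integrand on the left is zero for $N=0$.
\end{proposition}
\begin{proof}
For $x\in\BX$ let $Z_x(\mu):=Z(\mu+\delta_x)$. This is a stopping set, and
$Z_x\subset Z$ by monotonicity. If $x$ lies outside one of the sets $Z$ and
$Z_x$, then $Z=Z_x$ by \eqref{e:stop}. Therefore
\begin{equation}\label{e:x}
  \{x\in Z\}=\{x\in Z_x\}\in\sigma(\eta_{Z_x}).
\end{equation}
By \eqref{e:Efron}, $N$ is almost surely finite. The Mecke equation
\cite[Theorem~4.1]{LP17}, followed by Lemma~\ref{l:nested} for the pair
$Z_x\subset Z$, yields
\begin{align*}
  \BE\big[Nh(N-1,\Lambda)\big]
  &=\int\BE\big[\I\{x\in Z_x\}\,h(\eta(Z_x),\lambda(Z_x))\big]\,\lambda(dx)\\
  &\ge\int\BE\big[\I\{x\in Z\}\,h(N,\Lambda)\big]\,\lambda(dx)
  =\BE\big[\Lambda h(N,\Lambda)\big].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\Lambda>0$ almost surely, since otherwise
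$U=\vartheta$. For $s>0$ the substitution $r=as$ gives
\begin{equation}\label{e:mix}
  \int_0^1L_a(k,s)\,da=\frac{1-F_k(s)}{s\pi_k(s)},\qquad
  \int_1^\infty L_a(k,s)\,da=\frac{F_k(s)}{s\pi_k(s)}.
\end{equation}
We choose
\begin{equation}\label{e:hdelta}
  h(k,s):=\min\Big\{\delta\int_0^1L_a(k,s)\,da,\;
  (1-\delta)\int_1^\infty L_a(k,s)\,da\Big\}.
\end{equation}
This function is bounded by $e$. Indeed, if $s\le k+1$ and $a\le1$, then
$L_a(k,s)\le(ae^{1-a})^ke^{1-a}\le e$. If $s>k+1$, then
$F_k(s)\le(k+1)\pi_k(s)$, and the second integral is at most one. So both
sides in Proposition~\ref{p:Efron} are finite.

Let $\chi(p):=\min\{\delta(1-p),(1-\delta)p\}=\min\{p,\delta\}-\delta p$.
From \eqref{e:mix} and $s\pi_{k-1}(s)=k\pi_k(s)$ we get
\[
  s\,h(k,s)=\frac{\chi(F_k(s))}{\pi_k(s)},\qquad
  k\,h(k-1,s)=\frac{\chi(F_{k-1}(s))}{\pi_k(s)},
\]
where both sides of the second identity vanish for $k=0$. Hence
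\begin{align*}
  \Lambda h(N,\Lambda)-Nh(N-1,\Lambda)
  &=\frac{\min\{F_N(\Lambda),\delta\}-\min\{F_{N-1}(\Lambda),\delta\}}
  {\pi_N(\Lambda)}-\delta\\
  &=\BP(U\le\delta\mid\eta)-\delta .
\end{align*}
By Proposition~\ref{p:Efron} the expectation is at most zero. Finally,
$\Lambda>q_{1-\delta}(N+1)$ means that $F_N(\Lambda)<\delta$, and
$U\le F_N(\Lambda)$.
\end{proof}

The last display says that $h$ solves Chen's equation \cite{Chen75} for the
randomized one-sided Poisson test, and mixtures of likelihood ratios as in
\eqref{e:mix} are a standard device \cite{Robbins70}. The proof works
because a single function, the minimum of two such mixtures, solves Chen's
equation for all means $s$ at once.

\begin{remark}\label{r:sharp}
The bound \eqref{e:main} is optimal for planar convex hulls. Let
$b\colon\N_0\to\R_+$ be nondecreasing with $b(k)<q_{1-\delta}(k+1)$ for some
$k$, and take $s$ strictly between these numbers. If $\lambda$ is uniform on
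a circle and has total mass $s$, then all points are vertices and
$\Lambda=s$. Thus $\BP(\Lambda>b(N))\ge\BP(N\le k)=F_k(s)>\delta$.
\end{remark}

\section{Normal approximation}\label{s:normal}

In this section $Z$ is a monotone stopping set with
$m:=\BE\Lambda\in(0,\infty)$. Let $\Phi$ be the standard normal distribution
function and
\[
  W:=\frac{N+1-\Lambda}{\sqrt\Lambda}.
\]
Lemma~\ref{l:Bohman} gives $U\le F_N(\Lambda)\le\Phi(W)$. By
Theorem~\ref{t:main},
\begin{equation}\label{e:gauss}
  \BP(W\le x)\le\Phi(x),\qquad x\in\R .
\end{equation}
Applying $\Phi^{-1}$ to the randomized probability integral transform of $W$
therefore produces a standard normal variable $\xi$ with $\xi\le W$. We put
\[
  R:=N+1-\Lambda-\sqrt\Lambda\,\xi\ge0 .
\]
Efron's identity shows that the mean of $R$ is small. This turns the
one-sided bound into a two-sided approximation in the $L^1$ Wasserstein
distance $d_W$.

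\begin{theorem}\label{t:normal}
For every monotone stopping set with $0<m<\infty$,
\[
  d_W\Big(\frac{N-\Lambda}{\sqrt m},\xi\Big)\le\frac2{\sqrt m}
  +2\min\bigg\{\frac{\sqrt{\Var\Lambda}}{m},\;
  \Big(\BE\Big|\frac\Lambda m-1\Big|\Big)^{1/2}\bigg\}.
\]
In particular, $(N-\Lambda)/\sqrt m$ is asymptotically standard normal along
any sequence of such models with $m\to\infty$ and $\Lambda/m\to1$ in
probability.
\end{theorem}
\begin{proof}
Let $\Delta:=\sqrt\Lambda-\sqrt m$. By \eqref{e:Efron} and the
Cauchy--Schwarz inequality, $\BE R=1-\BE[\Delta\xi]\le1+\|\Delta\|_2$. Since
$N-\Lambda-\sqrt m\,\xi=R-1+\Delta\xi$ and $R\ge0$,
\[
  \BE\big|N-\Lambda-\sqrt m\,\xi\big|\le2+2\|\Delta\|_2 .
\]
The bound follows from
$\Delta^2\le\min\{(\Lambda-m)^2/m,\,|\Lambda-m|\}$. For the last assertion
note that nonnegative variables with mean one which tend to one in
probability do so in $L^1$.
\end{proof}

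If $\Var\Lambda=O(m)$, the rate is $m^{-1/2}$. A deterministic $Z$ shows that
this order cannot be improved. The next bound does not need $\Lambda$ to be
concentrated.

\begin{proposition}\label{p:self}
Let $D:=\int\BE\big[\Lambda-\lambda(Z(\eta+\delta_x))\big]\lambda(dx)$. For
every $r>0$,
\[
  \BE\big[|W-\xi|\,\I\{\Lambda\ge r\}\big]
  \le r^{-1/2}+\tfrac12Dr^{-3/2}+\BP(\Lambda<r)^{1/2}.
\]
\end{proposition}
\begin{proof}
Put $\varphi(s):=\max\{s,r\}^{-1/2}$. The left-hand side is at most
\[
  \BE[R\varphi(\Lambda)]=\BE\varphi(\Lambda)+\BE[(N-\Lambda)\varphi(\Lambda)]
  +\BE\big[(1-\sqrt\Lambda\varphi(\Lambda))\xi\big].
\]
The first term is at most $r^{-1/2}$. By the Mecke equation and \eqref{e:x},
the second equals
$\BE\int_Z\big(\varphi(\lambda(Z_x))-\varphi(\Lambda)\big)\lambda(dx)$, and
$\varphi$ has Lipschitz constant $\frac12r^{-3/2}$. For the third use
$|1-\sqrt\Lambda\varphi(\Lambda)|\le\I\{\Lambda<r\}$.
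\end{proof}

\section{The binomial case}\label{s:binomial}

Let $X_1,X_2,\dots$ be independent with a common distribution $Q$ on $\BX$.
Fix $n\in\N$ and a monotone stopping set $Z$, and let
\[
  Z_n:=Z(\delta_{X_1}+\dots+\delta_{X_n}),\qquad
  N_n:=\#\{i\le n:X_i\in Z_n\},\qquad V_n:=Q(Z_n).
\]
Write $B_k(v)$ for the probability that a binomial variable with parameters
$n$ and $v$ is at most $k$. For $k<n$ let $\beta_\delta(k)$ be the
$(1-\delta)$-quantile of the Beta distribution with parameters $k+1$ and
$n-k$, and let $\beta_\delta(n):=1$. This is the Clopper--Pearson bound
\cite{CP34}.

\begin{theorem}\label{t:binomial}
For all $\delta\in(0,1)$,
\[
  \BP\big((1-\vartheta)B_{N_n-1}(V_n)+\vartheta B_{N_n}(V_n)\le\delta\big)\le\delta .
\]
In particular, $\BP(V_n>\beta_\delta(N_n))\le\delta$.
\end{theorem}

The proof in Section~\ref{s:main} used arbitrarily large multiples of
$\lambda$, which have no counterpart here. We argue instead in a finite
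population. Let $E$ be a set with $M$ elements. A \emph{rule} on $E$ is a map
$z\colon2^E\to2^E$ such that $z(S')\subset z(S)$ for $S\subset S'$, and
$z(S')=z(S)$ whenever $S'\cap z(S)=S\cap z(S)$. Let $w(k,s)$ be the number of
sets $A$ with $A\subset z(A)$, $|A|=k$ and $|z(A)|=s$. For $s\in\N_0$ and
integer $k$ define
\[
  f(k,s):=\binom sk-\sum_{r\le s}\sum_jw(j,r)\binom{s-r}{k-j},
\]
with binomial coefficients equal to zero outside their usual range. Then
$w(0,0)=1-f(0,0)$, and Pascal's rule gives
\begin{equation}\label{e:w}
  w(k,s)=f(k-1,s-1)+f(k,s-1)-f(k,s),\qquad s\ge1 .
\end{equation}
For $0\le k\le s$ put $\sigma(k,s):=f(k,s)/\binom sk$.

The next proof shows that $z(S)$ can be uncovered one element at a time, as
in the shelling of a convex geometry \cite{EJ85}. The number $\sigma(k,s)$ is
the proportion of runs with $k$ successes in $s$ steps which have not yet
terminated.

\begin{lemma}\label{l:survival}
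For every rule, $f\ge0$, $f(\cdot,M)=0$, and $\sigma(k,s)$ is nonincreasing
in $k$. If $z,z'$ are rules on $E$ with $z(S)\subset z'(S)$ for all $S$, then
the associated functions satisfy $f\le f'$.
\end{lemma}
\begin{proof}
We prove all assertions together by induction on $M$. If $z(E)=\emptyset$,
then $z(S)=\emptyset$ for all $S$ and $f=0$. This covers $M=0$. Otherwise
choose $x\in z(E)$. By monotonicity $x\in z(S)$ for all $S$, and
\[
  z_0(S):=z(S)\setminus\{x\},\qquad z_1(S):=z(S\cup\{x\})\setminus\{x\}
\]
are rules on $E\setminus\{x\}$ with $z_1\subset z_0$. Distinguishing whether
or not $x\in A$ gives $w(k,s)=w_1(k-1,s-1)+w_0(k,s-1)$ for $s\ge1$, while
$w(0,0)=0$. Hence $f(0,0)=1$ and
\begin{equation}\label{e:f}
  f(k,s)=f_1(k-1,s-1)+f_0(k,s-1),\qquad s\ge1 .
\end{equation}
This shows that $f\ge0$ and $f(\cdot,M)=0$.

Let $z\subset z'$. If $z(E)=\emptyset$, then $f=0\le f'$. Otherwise the same
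element $x$ can be used for both rules, and $z_i\subset z_i'$ for $i=0,1$. So
$f\le f'$ by \eqref{e:f}.

Finally, abbreviate $\sigma_i(k):=\sigma_i(k,s-1)$. Equation \eqref{e:f}
reads $s\sigma(k,s)=k\sigma_1(k-1)+(s-k)\sigma_0(k)$. Thus, for $0\le k<s$,
\begin{align*}
  s\big(\sigma(k,s)-\sigma(k+1,s)\big)
  &=k\big(\sigma_1(k-1)-\sigma_1(k)\big)+\big(\sigma_0(k)-\sigma_1(k)\big)\\
  &\quad+(s-k-1)\big(\sigma_0(k)-\sigma_0(k+1)\big),
\end{align*}
where terms with coefficient zero are omitted. All three terms are
nonnegative by the induction hypothesis, the middle one because
$z_1\subset z_0$.
\end{proof}

Now take $E=\{1,\dots,M\}$ with $M\ge n$, and let $S$ be a uniformly chosen
subset with $n$ elements. Put $H_s:=|S\cap\{1,\dots,s\}|$ and
\[
  U_s(k):=\BP(H_s<k)+\vartheta\,\BP(H_s=k).
\]

\begin{proposition}\label{p:finite}
For every rule $z$ and $\delta\in(0,1)$,
\[
  \BP\big(U_{|z(S)|}(|S\cap z(S)|)\le\delta\big)\le\delta .
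\]
\end{proposition}
\begin{proof}
Let $\theta_s(k):=\BP(U_s(k)\le\delta)$. Since $U_s(H_s)$ is uniform,
$\BE\theta_s(H_s)=\delta$. Let $c(k,s):=\binom{M-s}{n-k}/\binom Mn$ be the
probability that $S$ has a prescribed trace with $k$ elements on a given set
with $s$ elements. For $A\subset z(A)$ we have $S\cap z(S)=A$ if and only if
$S\cap z(A)=A$, and then $z(S)=z(A)$. So the probability in question is
$\sum_{k,s}w(k,s)c(k,s)\theta_s(k)$. We have
\begin{align*}
  \sum_kf(k,s)c(k,s)\theta_s(k)&=\BE\big[\sigma(H_s,s)\theta_s(H_s)\big],\\
  \sum_k\big(f(k-1,s)+f(k,s)\big)c(k,s+1)\theta_{s+1}(k)
  &=\BE\big[\sigma(H_s,s)\theta_{s+1}(H_{s+1})\big].
\end{align*}
Using \eqref{e:w} and $f(\cdot,M)=0$, the probability therefore equals
\[
  \delta+\sum_{s=0}^{M-1}\BE\big[\sigma(H_s,s)Y_s\big],\qquad
  Y_s:=\theta_{s+1}(H_{s+1})-\theta_s(H_s).
\]
Fix $s$, and let $k_s$ be the least $k$ with $\BP(H_s\le k)\ge\delta$. Almost
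surely $\theta_s(H_s)=1$ if $H_s<k_s$, and $\theta_s(H_s)=0$ if $H_s>k_s$. So
$Y_s\le0$ in the first case and $Y_s\ge0$ in the second. Since $\BE Y_s=0$,
Lemma~\ref{l:survival} gives
\[
  \BE\big[\sigma(H_s,s)Y_s\big]
  =\BE\big[(\sigma(H_s,s)-\sigma(k_s,s))Y_s\big]\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:binomial}]
Given $X_1,\dots,X_M$, the formula
$z(S):=\{i\le M:X_i\in Z(\sum_{j\in S}\delta_{X_j})\}$ defines a rule. Apply
Proposition~\ref{p:finite} and integrate over $X_1,\dots,X_M$. By
exchangeability, $S$ may then be replaced by $\{1,\dots,n\}$. For this set
$|S\cap z(S)|=N_n$, and $|z(S)|/M\to V_n$ almost surely as $M\to\infty$. The
hypergeometric probabilities converge to the binomial ones, so
$U_{|z(S)|}(N_n)$ converges almost surely to the variable in the theorem.
Fatou's lemma gives the bound with a strict inequality inside the
probability, and continuity in $\delta$ gives the stated form. Finally,
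$V_n>\beta_\delta(N_n)$ implies $B_{N_n}(V_n)<\delta$.
\end{proof}

\section{Stopping sets with a scaling property}\label{s:scaling}

We return to the Poisson case. We call a stopping set $Z$ \emph{scalable} if,
for every $c>1$, there is a bimeasurable bijection $T_c$ of $\BX$ which
preserves the localising ring, maps $\lambda$ to $c\lambda$, and satisfies
\begin{equation}\label{e:scal}
  T_cZ(\mu)\subset Z(T_c\mu),\qquad\mu\in\bN .
\end{equation}
The exact Gamma laws of \cite{MZ96,Zuyev99} correspond to equality in
\eqref{e:scal}.

\begin{theorem}\label{t:lower}
Let $Z$ be a scalable stopping set with $\BP(N<\infty)=1$. Then
\[
  \BP\big(\Lambda<q_\alpha(N)\big)\le\alpha,\qquad\alpha\in(0,1).
\]
\end{theorem}
\begin{proof}
We may assume that $\Lambda>0$ almost surely. Let
\[
  g(k,s):=\min\Big\{(1-\alpha)\int_0^1L_a(k,s)\frac{da}a,\;
  \alpha\int_1^\infty L_a(k,s)\frac{da}a\Big\},
\]
and denote by $A$ and $B$ the two entries of the minimum at $(N,\Lambda)$.
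For $k\ge1$, $g(k,s)$ equals the function \eqref{e:hdelta} at $(k-1,s)$ with
$\delta=1-\alpha$. On $\{N=0\}$ we have $A=\infty$, and $B$ is a finite
constant. Hence $\BE g(N,\Lambda)<\infty$, and by \eqref{e:mix} the event
$\{A<B\}$ coincides with $\{G_N(\Lambda)<\alpha\}=\{\Lambda<q_\alpha(N)\}$.

The map $Z^{(c)}(\mu):=T_c^{-1}Z(T_c\mu)$ is a stopping set, and it contains
$Z$ by \eqref{e:scal}. The law of $(\eta(Z^{(c)}),\lambda(Z^{(c)}))$ under
$\BP$ is that of $(N,c\Lambda)$ under $\BP_c$. Lemma~\ref{l:nested} and
\eqref{e:LR} therefore yield
\[
  \BE\big[L_c(N,\Lambda)\,g(N,c\Lambda)\big]\le\BE g(N,\Lambda).
\]
Put $J_c:=\int_1^cL_a(N,\Lambda)\,da/a$. Since
$L_c(k,s)L_a(k,cs)=L_{ac}(k,s)$, the integrand on the left equals
\[
  \min\{A+(1-\alpha)J_c,\;B-\alpha J_c\}=\min\{A+J_c,B\}-\alpha J_c .
\]
By \eqref{e:LR}, $\BE J_c\le\log c$. Consequently,
\[
  \BE\big[\min\{A+J_c,B\}-\min\{A,B\}\big]\le\alpha\log c .
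\]
Divide by $\log c$ and let $c\downarrow1$. As $J_c/\log c\to1$, Fatou's lemma
gives $\BP(A<B)\le\alpha$.
\end{proof}

\begin{corollary}\label{c:two}
Let $Z$ be monotone and scalable with $\BE\Lambda<\infty$. Then
\[
  \BP\big(q_\alpha(N)\le\Lambda\le q_{1-\alpha}(N+1)\big)\ge1-2\alpha
\]
for $\alpha\in(0,1/2)$, and
\[
  d_W\big(G_N(\Lambda),\vartheta\big)\le\tfrac12\,\BE\min\{1,(2\pi N)^{-1/2}\}.
\]
Along a sequence of such models, $(\Lambda-N)/\sqrt N$ is asymptotically
standard normal as soon as $N\to\infty$ in probability.
\end{corollary}
\begin{proof}
The first claim combines Theorems~\ref{t:main} and~\ref{t:lower}. By the
latter, $G_N(\Lambda)$ is stochastically larger than $\vartheta$, so the
distance equals $\BE G_N(\Lambda)-1/2$. Now
$G_N(\Lambda)=1-U+\vartheta\pi_N(\Lambda)$, and $\BE U\ge1/2$ by
Theorem~\ref{t:main}. Moreover, $\pi_k(s)\le\pi_k(k)\le(2\pi k)^{-1/2}$ for
$k\ge1$. The last claim follows since $G_k(k+x\sqrt k)\to\Phi(x)$ uniformly
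in $x$.
\end{proof}

\section{Convex hulls}\label{s:convex}

For a finite counting measure $\mu$ on $\R^d$, let $Z(\mu)$ consist of the
vertices of its convex hull and all points outside this hull. This is a
stopping set \cite[Lemma~9.1]{LM26}. It is monotone, because a point of the
hull which is not a vertex keeps this property when points are added. Thus
Theorems~\ref{t:main} and~\ref{t:normal} apply to every finite intensity
measure, and Theorem~\ref{t:binomial} gives the following.

\begin{corollary}\label{c:Wilks}
Let $P_n$ be the convex hull of $n$ independent points with an arbitrary
distribution $Q$ on $\R^d$, and let $N_n$ be the number of sample points
which are vertices of $P_n$. Then
\[
  \BP\big(Q(P_n)\ge1-\beta_\delta(N_n)\big)\ge1-\delta,\qquad\delta\in(0,1).
\]
\end{corollary}

Now let $K\subset\R^d$, $d\ge2$, be a convex body, let $\lambda$ be $t$ times
Lebesgue measure on $K$, and let $P:=\conv(\eta)$. Then
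\[
  \Vol K=\Vol P+\Lambda/t,
\]
so bounds for $\Lambda$ in terms of $N$ are confidence bounds for $\Vol K$.
Let $F$ be the projection of $P$ onto the first $d-1$ coordinates, and let
$N^\circ$ be the number of vertices of $P$ whose projections are not vertices
of $F$. In the plane, $N^\circ=\max\{N-2,0\}$ almost surely.

\begin{theorem}\label{t:body}
Let $K$ be an arbitrary convex body.
\begin{enumerate}
\item[\rm(i)] For all $t>0$ and $\alpha\in(0,1/2)$,
\[
  \BP\Big(\frac{q_\alpha(N^\circ)}t\le\Vol K-\Vol P\le
  \frac{q_{1-\alpha}(N+1)}t\Big)\ge1-2\alpha .
\]
\item[\rm(ii)] As $t\to\infty$, $(N-\Lambda)/\sqrt N$ converges in
distribution to the standard normal law. With $N$ in place of $N^\circ$, the
probability in {\rm(i)} tends to $1-2\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{e:main}, only the lower bound needs proof. Let $\zeta$ consist
of the points of $\eta$ which project onto vertices of $F$. It is the
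restriction of $\eta$ to a stopping set, namely the preimage of the stopping
set of the projected process. Given $\zeta$, the remaining points thus form a
Poisson process of intensity $t$ on $K\cap(F\times\R)$. We condition on
$\zeta$ and assume that $F$ has interior points, since otherwise
$N^\circ=0$.

Over $F$, write the fibres of $K$ as $[-u^-(x),u^+(x)]$ and those of
$\conv(\zeta)$ as $[-f_0^-(x),f_0^+(x)]$. All four functions are concave.
Equip $\BX':=F\times\{+,-\}\times\R_+$ with $t$ times Lebesgue measure, and
localise by bounding the last coordinate. Let $(x,\pm,y)$ represent the point
$(x,\pm(u^\pm(x)-y))$. For a counting measure $\mu$ on $\BX'$, let
$f^\pm_\mu$ be the least concave function on $F$ which dominates $f_0^\pm$
and is at least $u^\pm(x)-y$ at $x$ for every atom $(x,\pm,y)$. Define
\[
  Z'(\mu):=\{(x,\pm,y):u^\pm(x)-y\ge f^\pm_\mu(x)\}.
\]
Only the finitely many atoms in $Z'(0)$ are relevant, and atoms strictly
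below $f^\pm_\mu$ can be added or removed without changing it. So $Z'$ is a
stopping set. It is scalable with $T_c(x,\pm,y):=(x,\pm,y/c)$. Indeed, the
concave function $c^{-1}f_\mu^\pm+(1-c^{-1})u^\pm$ satisfies the constraints
defining $f^\pm_{T_c\mu}$, hence dominates it, and this gives
\eqref{e:scal}.

Up to null sets, $Z'(0)$ represents the parts of $K$ above and below
$\conv(\zeta)$. Extend the points of $\eta$ in these parts by independent
points to a Poisson process on $\BX'$. Almost surely $Z'$ then contains
$N^\circ$ points, and its intensity measure is at most $\Lambda$.
Theorem~\ref{t:lower} gives
$\BP(\Lambda<q_\alpha(N^\circ)\mid\zeta)\le\alpha$.

(ii) Assume that $\Vol K=1$. Below, $C$ denotes constants independent of $t$.
Let $\omega(s)$ be the volume of the union of all caps of $K$ with volume at
most $s$. B\'ar\'any and Larman \cite{BL88} proved that $\omega(s)/s\to\infty$
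as $s\to0$, that $\omega(2s)\le C\omega(s)$ for small $s$, and that the
expected volume missed by the hull of $n$ uniform points is at most
$C\omega(1/n)$ for large $n$. Put $\kappa:=t\omega(1/t)$, so that
$\kappa\to\infty$, and let $v(a):=\BE_a\Lambda$. Conditioning on the number
of points gives $v(1/2)\le C\kappa$ for large $t$.

By the perturbation formula \cite[Theorem~19.1]{LP17}, $-v'(a)$ equals
\[
  D(a):=\iint\BP_a\big(y\notin\conv(\eta),\;y\in\conv(\eta+\delta_x)\big)
  \,\lambda(dx)\,\lambda(dy),
\]
and $D(1)$ is the quantity $D$ of Proposition~\ref{p:self}. We use a thinning
argument as in \cite{CS89}. By Carath\'eodory's theorem, the event in the
integrand persists under thinning if at most $d$ suitable points survive.
Hence $D(a)\ge a^dD$ for $a\le1$, and
\[
  D\le2^{d+1}\int_{1/2}^1D(a)\,da\le2^{d+1}v(1/2)\le C\kappa .
\]

Fix $\eps\in(0,1)$. A point in a cap of volume at most $\eps/t$ belongs to
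$P$ with probability at most $\eps$. By Markov's inequality,
$\Lambda\ge t\omega(\eps/t)/2$ with probability at least $1-2\eps$. By the
doubling property this lower bound is at least $r:=c_\eps\kappa$ for large
$t$, with some $c_\eps>0$. Proposition~\ref{p:self} now gives
\[
  \limsup_{t\to\infty}\BE\big[|W-\xi|\,\I\{\Lambda\ge r\}\big]\le\sqrt{2\eps}.
\]
Since $\eps$ is arbitrary, $W-\xi\to0$ and $\Lambda\to\infty$ in probability.
Then $N/\Lambda\to1$ in probability, and both claims follow, the second
because $(q_\alpha(k)-k)/\sqrt k\to\Phi^{-1}(\alpha)$.
\end{proof}

\begin{remark}
The estimate $\Var\Lambda=O(\BE\Lambda)$ is available for smooth bodies with
positive curvature \cite{Reitzner05}, for polytopes \cite{BR10} and for planar
bodies \cite{Pardon11}. In these cases Theorem~\ref{t:normal} shows that the
estimator $\Vol P+N/t$ of \cite{BaRe16} is asymptotically normal at the rate
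$(\BE N)^{-1/2}$. We do not know whether Theorem~\ref{t:body}(i) holds with
$N$ in place of $N^\circ$ for every fixed $t$.
\end{remark}

\section{Examples}\label{s:examples}

The first two examples satisfy all assumptions of Corollary~\ref{c:two}. The
third shows that neither monotonicity nor scalability can be omitted.

\begin{example}[Pareto points]
Let $\lambda$ be a multiple of Lebesgue measure on $\R_+^d$. Let $A$ be a
bounded Borel set which contains, with each of its points, all
coordinatewise smaller ones. Let $Z(\mu)$ be the set of those $x\in A$ for
which $\mu$ has no atom $y\le x$ with $y\ne x$. A point of $A\setminus Z(\mu)$
is dominated by a minimal atom, which lies in $Z(\mu)$. So $Z$ is a stopping
set. It is monotone, and it is scalable with $T_cx:=c^{-1/d}x$. Here $N$
counts the Pareto minimal points in $A$, and $\Lambda$ is the mass of the
undominated part of $A$.
\end{example}

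\begin{example}[Cells containing a convex body]
Let $K$ be a convex body with support function $h_K$. Let $\lambda$ be the
product of a finite measure $\rho$ on the unit sphere, not concentrated on a
closed hemisphere, and Lebesgue measure on $(0,\infty)$. An atom $(u,y)$
represents the half-space $\{x:\langle x,u\rangle\le h_K(u)+y\}$. Let
$C(\mu)$ be the intersection of the half-spaces of $\mu$, and let $Z(\mu)$
consist of the pairs whose bounding hyperplane meets $C(\mu)$. This is a
monotone stopping set. With $T_c(u,y):=(u,y/c)$ we have
\[
  c^{-1}C(\mu)+(1-c^{-1})K\subset C(T_c\mu),
\]
which implies \eqref{e:scal}. The cell $C(\eta)$ is a polytope whose
circumradius has an exponential tail. Almost surely $N$ is its number of
facets, and $\Lambda=\int(h_{C(\eta)}-h_K)\,d\rho$. For uniform $\rho$ this is
a multiple of the mean width difference studied in \cite{Schneider19}.
\end{example}

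\begin{example}[Necessity of the assumptions]\label{ex:counter}
Let $\lambda$ be Lebesgue measure on $[0,T]$ and $Z:=[0,\min\{\tau,T\}]$.
First let $\tau$ be the first time $s$ with $F_{\eta[0,s]}(s)\le\delta/2$.
Then $Z$ is a stopping set. By the law of the iterated logarithm
$\BP(\tau\le T)\to1$ as $T\to\infty$, so the probability in \eqref{e:main}
tends to one. Thus Theorem~\ref{t:main} fails for general stopping sets,
although all identities of \cite{LM26} remain valid for them.

Next let $\tau$ be the first time $s$ with $G_{\eta[0,s]}(s)\le\alpha/2$.
This stopping set is monotone, and $\BP(\Lambda<q_\alpha(N))\to1$. So
monotonicity alone does not give the lower bound of Theorem~\ref{t:lower}.
\end{example}

\appendix
\refstepcounter{section}
\section*{Appendix \thesection: An inequality for the Poisson distribution}

The following inequality is due to Bohman \cite{Bohman63}. We include a proof
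for convenience.

\begin{lemma}\label{l:Bohman}
For $k\in\N_0$ and $s>0$ we have $F_k(s)\le\Phi\big((k+1-s)/\sqrt s\big)$.
\end{lemma}
\begin{proof}
Put $j:=k+1$. The difference $\Phi((j-s)/\sqrt s)-F_k(s)$ tends to zero as
$s\to0$ and as $s\to\infty$. Its derivative has the sign of $\varrho(s)-1$,
where
\[
  \varrho(s):=\frac{2s^{3/2}\,\pi_k(s)}{(j+s)\,\Phi'((j-s)/\sqrt s)},\qquad
  (\log\varrho)'(s)=\frac{j-s}{2s^2}\Big(\frac s{j+s}-(j-s)\Big).
\]
The last bracket is increasing and vanishes at some $s_0<j$. So $\varrho$
decreases from $\infty$ on $(0,s_0)$, increases on $(s_0,j)$ and decreases
afterwards. By Stirling's formula,
$\varrho(j)=\sqrt{2\pi j}\,j^je^{-j}/j!<1$. Hence the derivative changes sign
exactly once, from positive to negative, and the difference is nonnegative.
\end{proof}

\end{document}
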